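\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{On boundary-driven hypocoercive Bose--Hubbard models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The boundary-driven Bose--Hubbard model is a Lindblad equation for interacting bosons that exchange particles with reservoirs at the boundary of a finite lattice. We prove that it has a unique stationary state, which attracts every initial state. The result holds for any interaction strength, for reservoirs at arbitrarily different densities, and for boxes of any size and dimension. The distance to the stationary state decays like $\exp(-ct^{1/(2m)})$, where $m$ is the hypocoercivity index of the non-interacting system. This exponent is optimal: $N$ particles on an innermost site stay there for a time of order $N^{2m}$. The proof modifies an exponential of the occupation numbers along the shortest connections from undamped to damped sites, once for each resonance of the interaction. We also show that no stationary state exists if a single reservoir has net gain, however strong the losses are elsewhere.

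\medskip\noindent
\textbf{keywords:} Lindblad equation, Bose--Hubbard model, non-equilibrium steady states, hypocoercivity, Lyapunov operators

\section{Introduction}

We consider bosons on the sites $\{1,\dots,d\}$. The Fock space $\cF=\ell^2(\N_0^d)$ has the basis $|n\rangle$, $n\in\N_0^d$, and $a_i|n\rangle=\sqrt{n_i}\,|n-e_i\rangle$. Let $\hat n_i=a_i^*a_i$ and $\hat N=\sum_i\hat n_i$, and let $\cF_N$ be the finite dimensional sector $\hat N=N$. The Hamiltonian is
\[
 H=H_0+H_1,\qquad H_0=\frac12\sum_iU_i\,\hat n_i(\hat n_i-1),\qquad H_1=\sum_{i,j}J_{ij}\,a_i^*a_j ,
\]
with $U_i>0$ and a Hermitian matrix $J$. The sites of a non-empty set $B$ are coupled to reservoirs, and the density matrix evolves by
\begin{equation}\label{lind}
 \partial_t\rho=-i[H,\rho]+\sum_\alpha\Big(L_\alpha\rho L_\alpha^*-\frac12\{L_\alpha^*L_\alpha,\rho\}\Big),\qquad\rho(0)=\rho^I .
\end{equation}
Here $L_\alpha$ runs through the loss operators $\sqrt{\gamma_b^-}\,a_b$ and the gain operators $\sqrt{\gamma_b^+}\,a_b^*$, $b\in B$. This is a standard model of quantum transport \cite{LPS22,BMMK20}. If all ratios $\gamma_b^+/\gamma_b^-$ equal the same $z<1$, the state proportional to $z^{\hat N}$ is stationary. Otherwise no formula is available in general. Our aim is to show that a stationary state still exists, and to determine how fast it is approached.

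To see the difficulty, let $\cL^*$ be the generator acting on observables. Then
\[
 \cL^*\hat N=\sum_{b\in B}\big(\gamma_b^+-(\gamma_b^--\gamma_b^+)\,\hat n_b\big).
\]
The damping sees only the boundary. It cannot control $\hat N$ unless $H$ brings the particles there, so the problem is hypocoercive. But the interaction obstructs this transport, an effect known as self-trapping \cite{LFO06}. Heuristically, a site with $N\gg1$ particles oscillates with frequency $UN$, and its amplitude is reduced by a factor $J/(UN)$ across each bond. At distance $l$ from $B$ it therefore loses particles only at the rate $N^{1-2l}$. This vanishing rate has to be detected beneath an exchange of order one between the reservoirs. Moreover, several highly occupied sites can trade particles much faster when their frequencies are in resonance.

Without interaction, \eqref{lind} can be solved explicitly \cite{PS10}. For spins and fermions the Hilbert space is finite dimensional, so existence is automatic; see \cite{Pr12} for uniqueness and \cite{FLT25} for hypocoercive estimates. For bosons one needs a Lyapunov operator \cite{FR01}, and constructions such as those in \cite{GMR24} use direct dissipation on the modes to be bounded. The interacting boundary-driven model has been studied by simulations and approximations \cite{LPS22,BMMK20}. We know of no earlier existence proof for unequal reservoirs and an undriven site, even for a chain of three sites.

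The closest rigorous work is classical. Oscillator networks between heat baths are well understood when the coupling dominates the pinning \cite{CEHR18} or the anharmonicity is weak \cite{Lu26}. Hairer and Mattingly \cite{HM09} identified self-trapping as the obstacle for strong pinning and constructed a steady state for three oscillators. Chains of three and four rotors were treated in \cite{CEP15,CE16}, and deterministic damped chains in \cite{CEW17,EW20,DLS24}.

Our construction resembles the method of Achleitner, Arnold and Carlen \cite{AAC18}. They make a Lyapunov functional strict by adding off-diagonal terms along the shortest connections from undamped to damped modes, and they measure the length of these connections by the \emph{hypocoercivity index}. We use this index, and our proof combines the averaging correctors of \cite{HM09}, the addition of exponential Lyapunov functions from \cite{CE16}, and Nekhoroshev's classification of resonances \cite{Ne77}. Normal forms for the isolated Bose--Hubbard model at high density were used in \cite{BdR18}.

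\medskip
Distances refer to the graph whose edges are the pairs $i\ne j$ with $J_{ij}\ne0$. Let $B_l$ be the set of sites at distance $l$ from $B=B_0$. We assume:
\begin{itemize}
\item[(A1)] $0\le\gamma_b^+<\gamma_b^-$ for all $b\in B$.
\item[(A2)] The non-empty layers $B_0,\dots,B_m$, with $m\ge1$, contain all sites, and each block $(J_{ij})_{i\in B_{l-1},\,j\in B_l}$, $1\le l\le m$, has trivial kernel.
\end{itemize}
Condition (A2) holds for a chain of $d\ge3$ sites driven at both ends, with $m=\lceil d/2\rceil-1$. It also holds for a box in any dimension, with nearest neighbor hopping, that is driven on one face or on two opposite faces. The hopping amplitudes may be complex and inhomogeneous, and the on-site energies $J_{ii}$ are arbitrary.

\begin{theorem}[{\bf stationary state and decay estimate}]\label{th1}
Assume (A1) and (A2). Then \eqref{lind} has exactly one stationary state $\rho_\infty$, and $\Tr[\rho_\infty e^{\vartheta_0\hat N}]<\infty$ for some $\vartheta_0>0$. Every solution converges to $\rho_\infty$ in trace norm. For each $\vartheta>0$ there are $c,C>0$ such that
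\begin{equation}\label{decay}
 \|\rho(t)-\rho_\infty\|_1\le C\,\Tr\big[\rho^Ie^{\vartheta\hat N}\big]\,e^{-c\,t^{1/(2m)}},\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{theorem}[{\bf waiting time and optimality}]\label{th2}
Assume (A1) and (A2), and let $j\in B_m$.
\begin{itemize}
\item[(a)] There is $c>0$ such that, for all large $N_0$, the solution with $\rho^I=|N_0e_j\rangle\langle N_0e_j|$ satisfies
\[
 \Tr\big[\rho(t)\one_{\{\hat n_j\ge N_0/2\}}\big]\ge\tfrac34\quad\text{and}\quad\|\rho(t)-\rho_\infty\|_1\ge1\qquad\text{for }0\le t\le cN_0^{2m}.
\]
\item[(b)] There is an initial state with a finite exponential moment of $\hat N$ for which $\|\rho(t)-\rho_\infty\|_1\ge e^{-Ct^{1/(2m)}}$ for all large $t$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\bf instability under net gain}]\label{th3}
Let $J$ be any Hermitian matrix and let $\gamma_b^\pm\ge0$. If $\gamma_b^+>\gamma_b^-$ for some $b\in B$, then \eqref{lind} has no stationary state.
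\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] By \eqref{decay} and Theorem \ref{th2}(a), the worst relaxation time among states with $N$ particles is of exact order $N^{2m}$. Exponential convergence fails for every positive interaction strength.
\item[(b)] For linear ODEs the index governs the short time decay \cite{AAC23}. Here the index of the one-particle problem (see \S\ref{ss-index}) fixes the large time decay of the many-particle problem.
\item[(c)] Theorem \ref{th3} is an effect of the interaction. For $U=0$, gain at one site can be compensated by loss at another; an example is given in \S\ref{ss-index}.
\item[(d)] Complex conjugation maps $(U,J)$ to $(-U,-\overline J)$. Hence the three theorems also hold if all $U_i$ are negative.
\item[(e)] Our constants are not uniform in $d$. We do not treat reservoirs with $\gamma_b^+=\gamma_b^->0$ in Theorem \ref{th1}, nor networks that satisfy the Kalman rank condition but not (A2).
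\end{itemize}
\end{remark}

In \S\ref{s2} we reduce Theorem \ref{th1} to an operator inequality and describe our ansatz. In \S\ref{s3} we establish this inequality near one resonance, and in \S\ref{s4} we assemble the pieces. Theorems \ref{th2} and \ref{th3} are proved in \S\ref{s5} and \S\ref{s6}. Two auxiliary proofs are given in the Appendix.

\section{Decay of hypocoercive Lindblad equations}\label{s2}

\subsection{Lyapunov's direct method}

The operator $G=-iH-\frac12\sum_\alpha L_\alpha^*L_\alpha$ acts on each $\cF_N$ as a dissipative matrix. For a record $\omega=(t_1,\alpha_1,\dots,t_k,\alpha_k)$ of jumps with $0<t_1<\dots<t_k<t$, put
\[
 K_\omega=e^{(t-t_k)G}L_{\alpha_k}\cdots e^{(t_2-t_1)G}L_{\alpha_1}e^{t_1G}.
\]
As usual \cite{Da77}, the solution of \eqref{lind} is defined by
\begin{equation}\label{dyson}
 \rho(t)=\mathcal T_t\rho^I=\int K_\omega\,\rho^I K_\omega^*\,d\omega ,
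\end{equation}
where $d\omega$ sums over $k\ge0$ and the $\alpha$'s and integrates over the jump times. This semigroup preserves the trace (see the Appendix). With
\begin{equation}\label{diss}
 \cD_AX:=A^*XA-\tfrac12\{A^*A,X\}=\tfrac12\big(A^*[X,A]+[A^*,X]A\big),
\end{equation}
the generator on observables is
\[
 \cL^*X=i[H,X]+\sum_{b\in B}\big(\gamma_b^-\cD_{a_b}+\gamma_b^+\cD_{a_b^*}\big)X .
\]
We only apply it to operators that commute with $\hat N$. These are sequences of finite matrices, and all inequalities are meant sector by sector. If such an $X$ has finite rank, then $\frac{d}{dt}\Tr[\rho X]=\Tr[\rho\,\cL^*X]$. We write $X\asymp Y$ for $C^{-1}Y\le X\le CY$.

\begin{proposition}\label{p-erg}
Assume (A1) and (A2). Let $V$ be Hermitian and commute with $\hat N$. Suppose that, for some positive constants,
\begin{equation}\label{drift}
 C^{-1}e^{\vartheta_1\hat N}\le V\le Ce^{\vartheta_2\hat N},\qquad\cL^*V\le-c\,(1+\hat N)^{1-2m}V+C\one_{\{\hat N\le R\}} .
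\end{equation}
Then the conclusions of Theorem \ref{th1} hold with $\vartheta_0=\vartheta_1/2$ and $\vartheta=2\vartheta_2$. Moreover, if $\rho^I$ is supported in one sector, then
\begin{equation}\label{growth}
 \Tr[\rho(t)V]\le\Tr[\rho^IV]+Ct .
\end{equation}
\end{proposition}

The proof is given in the Appendix.

\subsection{Index of hypocoercivity}\label{ss-index}

For $U=0$ the vector $f=(\Tr[\rho a_i])_i$ solves
\[
 \dot f=-(iJ+D)f,\qquad D=\tfrac12\operatorname{diag}(\gamma_i^--\gamma_i^+),
\]
where $\gamma_i^\pm=0$ for $i\notin B$. Under (A1) we have $D\ge0$, and the hypocoercivity index \cite[\S2.2]{AAC18} is the least $l$ with $\bigcap_{r\le l}\ker(\sqrt D\,J^r)=\{0\}$.

The entry $(J^l)_{bj}$, $b\in B$, vanishes if $j$ lies beyond the layer $B_l$. By (A2),
\begin{equation}\label{inj}
 \big((J^l)_{bj}\big)_{b\in B,\,j\in B_l}\quad\text{has trivial kernel for }0\le l\le m,
\end{equation}
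since this matrix is the product of the first $l$ blocks. So the above intersection consists of the vectors vanishing on $B_0\cup\dots\cup B_l$, and the index equals $m$.

Condition (A1) is not necessary for the stability of this ODE. For two sites with $D=\operatorname{diag}(-1,2)$, $J_{12}=J_{21}=2$ and $J_{ii}=0$, the matrix $iJ+D$ has trace $1$ and determinant $2$. Both eigenvalues then have positive real part.

In the interacting model the linear equation is replaced by
\begin{equation}\label{heis}
 [a_i,H]=U_i\,a_i^*a_ia_i+\sum_jJ_{ij}a_j .
\end{equation}
This is enough to exclude undamped invariant subspaces.

\begin{lemma}\label{l-dark}
Assume (A2) and let $N\ge1$. If a subspace $E\subset\cF_N$ is invariant under $H$ and annihilated by all $a_b$, $b\in B$, then $E=\{0\}$.
\end{lemma}
\begin{proof}
Suppose that $a_iE=\{0\}$ for all $i\in B_0\cup\dots\cup B_{l-1}$. For $\psi\in E$ and $i\in B_{l-1}$, \eqref{heis} gives $0=[a_i,H]\psi=\sum_{j\in B_l}J_{ij}a_j\psi$. By (A2), $a_j\psi=0$ for $j\in B_l$. By induction $\hat N\psi=0$.
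\end{proof}

\subsection{Ansatz for the Lyapunov operator}

From now on $\R^d$ carries the scalar product
\[
 x\cdot y:=\sum_iU_ix_iy_i ,
\]
and $|x|$, $\perp$ and distances in $\R^d$ refer to it. A transition $n\to n+\kappa$ changes $H_0$ by $\kappa\cdot n+O(1)$. It is resonant if $|\kappa\cdot n|\ll|n|$.

Let $\Lambda\subset\R^d$ be the span of the short vectors $\kappa$ that are resonant in some region. Resonant transitions do not change $\dist(n,\Lambda)$. So we start from the diagonal operator $W=e^{\theta\dist(\hat n,\Lambda)}$ and set
\begin{equation}\label{ansatz}
 V_\Lambda=e^{-\chi}\,W^{1/2}(1+u)\,W^{1/2}e^{\chi}.
\end{equation}
The off-diagonal operators $\chi$ and $u$ play the part of the correction $A$ in the matrix $P=I+A$ of \cite[\S2.3]{AAC18}. The unitary $e^\chi$ connects the highly occupied sites to $B$, with one inverse frequency for each bond of a shortest path. The term $u$ removes the oscillating part of the resulting drift. Finally, $V$ will be a sum of such operators, weighted so that each term is negligible wherever its drift is not under control.

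\section{Lyapunov operators near one resonance}\label{s3}

\subsection{Operator classes}

Let $\cS^p$ be the space of smooth functions on $\R^d$ with $|\partial^\beta f(x)|\le C_\beta(1+|x|)^{p-|\beta|}$ for all $\beta$. For $\kappa\in\Z^d$ with positive and negative parts $\kappa_\pm$, put
\[
 \Op_\kappa(f)=(a^*)^{\kappa_+}f(\hat n)\,a^{\kappa_-}.
\]
This operator maps $|n\rangle$ to a multiple of $|n+\kappa\rangle$, and we call $\kappa$ its \emph{harmonic}. Let $\Psi^p$ consist of the finite sums $\sum_\kappa\Op_\kappa(f_\kappa)$ with $f_\kappa\in\cS^{p-|\kappa|_1/2}$, where $|\kappa|_1=\sum_i|\kappa_i|$. Thus $a_i\in\Psi^{1/2}$, $H_1\in\Psi^1$ and $H_0\in\Psi^2$. We write $X=O(N^p)$ if the restriction of $X$ to $\cF_N$ has norm at most $C(1+N)^p$.

\begin{lemma}\label{l-calc}
Let $X\in\Psi^p$ and $Y\in\Psi^q$. Let $\phi=\phi(\hat n)$ be given by a real Lipschitz function.
\begin{itemize}
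\item[(a)] $X^*\in\Psi^p$, $XY\in\Psi^{p+q}$ and $[X,Y]\in\Psi^{p+q-1}$.
\item[(b)] $e^\phi Xe^{-\phi}=O(N^p)$.
\item[(c)] Let $\chi=-\chi^*\in\Psi^0$ commute with $\hat N$, and put $TX:=\sum_{k=0}^{2m+2}\frac1{k!}\ad_\chi^kX$. Then $e^{-\chi}e^\phi e^\chi\asymp e^\phi$, and
\[
 e^\phi\big(e^\chi Xe^{-\chi}-TX\big)e^{-\phi}=O(N^{p-2m-3}),\qquad T(XY)-(TX)(TY)\in\Psi^{p+q-2m-3}.
\]
\end{itemize}
\end{lemma}

The proof is given in the Appendix. We shall also use the derivation $\Delta X:=[X,H_0]$. It satisfies
\begin{equation}\label{Delta}
 \Delta\Op_\kappa(f)=\Op_\kappa\big((c_\kappa-\kappa\cdot x)f\big),\qquad\Delta(X^*)=-(\Delta X)^*,\qquad\Delta a_j=U_j\hat n_ja_j ,
\end{equation}
with constants $c_\kappa$.

Each construction below starts from $H$, the $a_i$ and diagonal operators, and takes a number of steps bounded in terms of $m$ alone. Only products can enlarge harmonics. Hence there is $K=K(m)\ge2$ such that all harmonics that occur lie in
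\[
 \cK=\{\kappa\in\Z^d:\ |\kappa|_1\le K\},
\]
whatever the subspace $\Lambda$ and the set $\Sigma$ introduced next. We fix this $K$.

\subsection{Normal form}

Let $\Lambda\ne\R^d$ be a subspace spanned by elements of $\cK$. We split $X=\overline X+\widetilde X$, where the \emph{resonant} part $\overline X$ collects the harmonics in $\Lambda$ and the \emph{oscillating} part $\widetilde X$ collects the others. A product of resonant operators is resonant. The product of a resonant and an oscillating operator is oscillating. Put
\[
 S=\{j:\ e_j\notin\Lambda\}\ne\emptyset,\qquad l=\dist(B,S)\le m .
\]
A non-empty compact set $\Sigma$ of unit vectors in $\Lambda^\perp\cap[0,\infty)^d$ is called \emph{admissible} if
\[
 \kappa\cdot y\ne0\qquad\text{for all }y\in\Sigma,\ \kappa\in\cK\setminus\Lambda .
\]
In particular, $y_j>0$ for $j\in S$ and $y_i=0$ for $i\notin S$. We fix such a set. A \emph{cone around $\Sigma$} is a set $\Gamma=\{x\ne0:\dist(x/|x|,\Sigma)<\eta\}$ with $\eta>0$.

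Two operators \emph{agree near $\Sigma$} if they coincide on $|n\rangle$ for all large $n$ in some cone around $\Sigma$. For operators with finitely many harmonics this relation is compatible with sums, products and adjoints. In the rest of this section, identities between such operators and membership in $\Psi^p$ are meant near $\Sigma$. Symbols then need only be defined at large points of a cone, since a cutoff extends them to $\R^d$. For $\chi$ and $u$ we always fix such an extension.

Let $\fo^p$ denote the operators with finitely many harmonics whose matrix elements $\langle n+\kappa|X|n\rangle$ are $o(|n|^p)$ as $|n|\to\infty$ and $\dist(n/|n|,\Sigma)\to0$. Then
\[
 \Psi^{p-1}\subset\fo^p,\qquad\Psi^q\fo^p,\ \fo^p\Psi^q\subset\fo^{p+q},\qquad a_i\in\fo^{1/2}\ \text{ for }i\notin S .
\]
By \eqref{Delta} and admissibility, $\Delta$ can be inverted on oscillating operators with harmonics in $\cK$, by dividing their symbols. The inverse preserves harmonics and maps $\Psi^p$ to $\Psi^{p-1}$ and $\fo^p$ to $\fo^{p-1}$. It maps Hermitian to anti-Hermitian operators.

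\begin{lemma}\label{l-nf}
There is $\chi=-\chi^*\in\Psi^0$, commuting with $\hat N$, such that $H':=\overline{TH}$ satisfies $H'-H_0\in\Psi^1$ and $TH-H'\in\Psi^{-2m}$.
\end{lemma}
\begin{proof}
For any $\chi\in\Psi^0$ we have $TH-H_0\in\Psi^1$. Start with $\chi=0$, and suppose that $\widetilde{TH}\in\Psi^{1-k}$. Add $\chi_k=-\Delta^{-1}\widetilde{TH}\in\Psi^{-k}$ to $\chi$. By Lemma \ref{l-calc}(a), this changes $TH$ by $[\chi_k,H_0]=-\widetilde{TH}$ modulo $\Psi^{-k}$. So the new oscillating part lies in $\Psi^{-k}$. We do this for $k=0,\dots,2m$.
\end{proof}

Put $A_i=Ta_i$, so that $A_i-a_i\in\Psi^{-1/2}$. The next lemma shows how the oscillating part of $A_i$ decreases along the connection graph. Its leading coefficient is the Kalman matrix of \S\ref{ss-index}.

\begin{lemma}\label{l-path}
If $0\le r\le m$ and $\dist(i,S)\ge r$, then $\widetilde A_i\in\Psi^{1/2-r}$ and
\begin{equation}\label{path}
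 \widetilde A_i=\sum_{j\in S}(J^r)_{ij}\,(U_j\hat n_j)^{-r}a_j\quad\bmod\ \fo^{1/2-r}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $r$. The case $r=0$ holds because $a_i$ is oscillating for $i\in S$ and resonant otherwise.

Let $r\ge1$, so that $i\notin S$. Write $Y=\widetilde A_i$ and $\nu=U_i\hat n_i$. Then $Y$ and $\overline A_i-a_i$ lie in $\Psi^{-1/2}$. Applying $T$ to \eqref{heis} and using Lemmas \ref{l-calc}(c) and \ref{l-nf}, we get
\[
 [A_i,H']=U_iA_i^*A_iA_i+\sum_kJ_{ik}A_k\quad\bmod\ \Psi^{-2m-1/2}.
\]
Take the oscillating part. If $Y\in\Psi^p$ with $\frac12-m\le p\le-\frac12$, then $[Y,H'-H_0]$ and all terms that are at least quadratic in $Y$ lie in $\Psi^p$. Therefore
\begin{equation}\label{Yeq}
 Z:=\Delta Y-2\nu Y-U_ia_i^2Y^*=\sum_kJ_{ik}\widetilde A_k\quad\bmod\ \Psi^p .
\end{equation}
Every $k$ with $J_{ik}\ne0$ has $\dist(k,S)\ge r-1$. So the induction hypothesis applies to the sum, which lies in $\Psi^{3/2-r}$.

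We first show that $Y\in\Psi^{1/2-r}$. For $r=1$ this is known. For $r\ge2$ the induction hypothesis allows $p=\frac32-r$ in \eqref{Yeq}, and hence $Z\in\Psi^p$. Since $\Delta(a_i^2)=2\nu a_i^2$ modulo $\Psi^1$, we find, modulo $\Psi^{p+1}$,
\begin{align*}
 \Delta Z&=\Delta^2Y-2\nu\Delta Y-2U_i\nu a_i^2Y^*-U_ia_i^2\Delta(Y^*),\\
 U_ia_i^2Z^*&=-\nu^2Y-2U_i\nu a_i^2Y^*-U_ia_i^2\Delta(Y^*).
\end{align*}
Subtracting gives $(\Delta-\nu)^2Y\in\Psi^{p+1}$. On the harmonic $\kappa\notin\Lambda$, the map $\Delta-\nu$ multiplies the symbol by $-(\kappa+e_i)\cdot x$ plus a constant. On $\Sigma$ we have $(\kappa+e_i)\cdot y=\kappa\cdot y\ne0$. We may thus divide twice, and obtain $Y\in\Psi^{p-1}=\Psi^{1/2-r}$.

Now use \eqref{Yeq} with $p=\frac12-r$. As $\nu$ and $a_i^2$ lie in $\fo^1$,
\[
 \Delta Y=\sum_kJ_{ik}\widetilde A_k=\sum_{j\in S}(J^r)_{ij}(U_j\hat n_j)^{1-r}a_j\quad\bmod\ \fo^{3/2-r}.
\]
Applying $\Delta^{-1}$ and \eqref{Delta} yields \eqref{path}.
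\end{proof}

The resonant part of the transformed generator is
\[
 \cM_0X:=i[H',X]+\sum_{b\in B}\big(\gamma_b^-\cD_{\overline A_b}+\gamma_b^+\cD_{\overline A_b^*}\big)X .
\]

\begin{lemma}\label{l-corr}
Let $X\in\Psi^p$, $p\le0$, be Hermitian and oscillating, and let it commute with $\hat N$. Then there is $u\in\Psi^{p-1}$ with the same three properties such that $\cM_0u+X\in\Psi^{-2m}$.
\end{lemma}
\begin{proof}
The map $\cM_0$ preserves the three properties. By \eqref{diss} and Lemma \ref{l-calc}(a), $\cM_0u+i\Delta u\in\Psi^q$ whenever $u\in\Psi^q$. Hence $u_1=-i\Delta^{-1}X$ gives $\cM_0u_1+X\in\Psi^{p-1}$. Repeat the step with this remainder, at most $2m$ times in all.
\end{proof}

\subsection{The drift estimate}

By (A1) we can fix $\theta_0>0$ with $\gamma_b^+e^{\theta_0\sqrt{U_j}}<\gamma_b^-$ for all $b$ and $j$.

\begin{proposition}\label{p-loc}
Let $0<\theta\le\theta_0$ and $\phi(x)=\theta\dist(x,\Lambda)$. There are a cone $\Gamma$ around $\Sigma$ and a Hermitian operator $V_\Lambda$, commuting with $\hat N$, with the following property. If $\phi'$ is Lipschitz and $\phi'\ge\phi$ on $\N_0^d\setminus\Gamma$, then on all sectors $\cF_N$ with $N$ large
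\[
 V_\Lambda\asymp e^{\phi(\hat n)},\qquad\cL^*V_\Lambda\le-cN^{1-2m}e^{\phi(\hat n)}+CN^{2m+3}e^{\phi'(\hat n)} .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the weighted generator.} Let $W=e^{\phi(\hat n)}$ and $X^\pm=W^{\pm1/2}XW^{\mp1/2}$. Then
\[
 \Op_\kappa(f)^\pm=\Op_\kappa(fe^{\pm h_\kappa/2}),\qquad h_\kappa(x)=\phi(x+\kappa_+)-\phi(x+\kappa_-).
\]
Near $\Sigma$ we have $h_\kappa\in\cS^0$ and $h_\kappa-\sum_i\kappa_i\partial_i\phi\in\cS^{-1}$. So $X\mapsto X^\pm$ preserves $\Psi^p$, $\fo^p$ and harmonics. It fixes resonant operators, because $h_\kappa=0$ for $\kappa\in\Lambda$. Define
\begin{align*}
 \cD^W_AX&:=W^{-1/2}\cD_A\big(W^{1/2}XW^{1/2}\big)W^{-1/2}\\
 &\phantom{:}=(A^+)^*XA^+-\tfrac12(A^+)^*A^-X-\tfrac12X(A^-)^*A^+,\\
 \cM X&:=i[H',X]+\sum_b\big(\gamma_b^-\cD^W_{A_b}+\gamma_b^+\cD^W_{A_b^*}\big)X .
\end{align*}
Insert $A_b=\overline A_b+\widetilde A_b$. Then $\cM=\cM_0+\cM_1$, where each term of $\cM_1$ contains at least one oscillating factor. Let $Q$ be the part of $\cM1=\cM_11$ with two such factors. The remaining part is oscillating, so $\overline{\cM1}=\overline Q$.

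\emph{Step 2: the corrector.} We claim that there is a Hermitian $u\in\Psi^{-1}$, commuting with $\hat N$, such that
\begin{equation}\label{step2}
 \cM(1+u)=\overline Q\quad\bmod\ \fo^{1-2l}.
\end{equation}
Note that $\overline A_b\in\fo^{1/2}$ for all $b$, and that $\widetilde A_b\in\Psi^{1/2-l}$ by Lemma \ref{l-path}.

If $l=0$, take $u=0$. Then $\cM1=Q$ modulo $\fo^1$. Modulo $\fo^{1/2}$, each $\widetilde A_b$ equals $a_b$ or $0$, so $Q$ is resonant modulo $\fo^1$.

If $l\ge1$, both $\overline A_b$ and $\widetilde A_b$ lie in $\fo^{1/2}$. Hence $\cM_1$ maps $\Psi^p$ into $\Psi^{p+1-l}\cap\fo^{p+1-l}$. Lemma \ref{l-corr}, applied to $\widetilde{\cM1}\in\Psi^{1-l}$, gives $u\in\Psi^{-l}$ with $\cM_0u+\widetilde{\cM1}\in\Psi^{-2m}$. Since $\cM_1u\in\fo^{1-2l}$, the claim follows.

\emph{Step 3: the sign of $\overline Q$.} Put $v_j=(U_j\hat n_j)^{-l}a_j$ and $\xi_j=(\partial_j\phi)(\hat n)$. By Lemma \ref{l-path}, modulo $\fo^{1/2-l}$,
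\[
 \widetilde A_b=\sum_{j\in S\cap B_l}(J^l)_{bj}v_j,\qquad v_j^\pm=e^{\mp\xi_j/2}v_j,\qquad(v_j^*)^\pm=e^{\pm\xi_j/2}v_j^* .
\]
The product $v_j^*v_k$ is resonant exactly if $e_j-e_k\in\Lambda$, and then $\xi_j=\xi_k$. This relation divides the non-empty set $S\cap B_l$ into classes $I$. Let $\xi_I$ be the common value of $\xi_j$ on $I$, and put $w_{bI}=\sum_{j\in I}(J^l)_{bj}v_j$.

The loss operator at $b$ contributes $\gamma_b^-(e^{-\xi_I}-1)w_{bI}^*w_{bI}$ to $\overline Q$, and the gain operator contributes $\gamma_b^+(e^{\xi_I}-1)w_{bI}w_{bI}^*$. Changing the order of the factors only produces terms of lower order. Thus
\begin{equation}\label{main}
 \overline Q=-\sum_{b,I}w_{bI}^*\,\mu_b(\xi_I)\,w_{bI}\quad\bmod\ \fo^{1-2l},\qquad\mu_b(\xi):=(1-e^{-\xi})(\gamma_b^--\gamma_b^+e^\xi).
\end{equation}
For $y\in\Sigma$ and $j\in S$ we have $\partial_j\phi(y)=\theta U_jy_j\in(0,\theta_0\sqrt{U_j}]$. By compactness, $\mu_b(\xi_I)\ge c$ and $n_j\ge c|n|$ on a cone around $\Sigma$.

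Let $\psi\in\cF_N$ be supported in a smaller cone, with $N$ large. By \eqref{inj},
\[
 \sum_{b,I}\langle w_{bI}\psi,\mu_b(\xi_I)w_{bI}\psi\rangle\ge c\sum_{j\in S\cap B_l}\|v_j\psi\|^2\ge c'N^{1-2l}\|\psi\|^2 .
\]
The errors in \eqref{step2} and \eqref{main} have finitely many harmonics. So they are smaller than half of this bound on a sufficiently narrow cone $\Gamma$, for large $N$. As $l\le m$, we obtain
\begin{equation}\label{oncone}
 \one_\Gamma\,\cM(1+u)\,\one_\Gamma\le-cN^{1-2m}\one_\Gamma ,\qquad\one_\Gamma:=\one_{\{\hat n\in\Gamma\}}.
\end{equation}

\emph{Step 4: return to $\cL^*$.} Define $V_\Lambda$ by \eqref{ansatz}. Since $u=O(N^{-1})$, Lemma \ref{l-calc}(c) gives $V_\Lambda\asymp W$ for large $N$. Write
\[
 \cL^*V_\Lambda=e^{-\chi}W^{1/2}\,P\,W^{1/2}e^\chi .
\]
The operator $P$ is the weighted generator applied to $1+u$, but with $e^\chi He^{-\chi}$ and $e^\chi a_be^{-\chi}$ in place of $H'$ and $A_b$. By Lemmas \ref{l-calc} and \ref{l-nf}, after narrowing $\Gamma$,
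\[
 P=O(N^2),\qquad\one_\Gamma\big(P-\cM(1+u)\big)\one_\Gamma=O(N^{-2m}).
\]
Hence \eqref{oncone} holds for $P$, with a smaller $c$. Estimating the off-diagonal blocks of $P$ by Young's inequality gives
\[
 P\le-cN^{1-2m}+CN^{2m+3}(1-\one_\Gamma).
\]
Finally, $W(1-\one_\Gamma)\le e^{\phi'(\hat n)}$, and we apply Lemma \ref{l-calc}(c) to $\phi$ and to $\phi'$.
\end{proof}

\section{Relaxation to the stationary state}\label{s4}

We now sum over the finite family of all subspaces $\Lambda\ne\R^d$ spanned by elements of $\cK$, including $\{0\}$. Larger subspaces receive slightly larger exponents. This makes the largest term of the sum select a subspace for which Proposition \ref{p-loc} applies.

\begin{proposition}\label{p-glob}
Let $0<\delta\le1$ and $0<\theta\le\theta_0/2$. There are a Lipschitz function $\sigma$ with $|x|\le\sigma(x)\le(1+\delta)|x|$ and a Hermitian operator $V\asymp e^{\theta\sigma(\hat n)}$, commuting with $\hat N$, that satisfies the second inequality in \eqref{drift}.
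\end{proposition}
\begin{proof}
We shall choose numbers $1<c_0<c_1<\dots<c_d=1+\delta$ and put
\[
 \sigma_\Lambda(x)=c_{\dim\Lambda}\dist(x,\Lambda),\qquad\sigma=\max_\Lambda\sigma_\Lambda .
\]
Then $c_0|x|\le\sigma(x)\le(1+\delta)|x|$. The choice is made downwards, starting from any $c_{d-1}\in(1,c_d)$.

Suppose that $c_r<c_{r+1}$ are fixed, and let $\dim\Lambda=r$. For $s\le c_r$, let $Z_\Lambda(s)$ be the compact set of unit vectors $x\in[0,\infty)^d$ with
\[
 c_r\dist(x,\Lambda)\ge s,\qquad c_r\dist(x,\Lambda)\ge c_{r+1}\dist(x,\Lambda+\R\kappa)\quad\text{for all }\kappa\in\cK\setminus\Lambda .
\]
Put $\Sigma_\Lambda=Z_\Lambda(c_r)$. Its points $y$ satisfy $\dist(y,\Lambda)=1$, so they lie in $\Lambda^\perp$. They also satisfy $\dist(y,\Lambda+\R\kappa)<1$, so $\kappa\cdot y\ne0$ for $\kappa\in\cK\setminus\Lambda$. Hence $\Sigma_\Lambda$ is admissible or empty.

In the first case, Proposition \ref{p-loc} with $\phi=\theta\sigma_\Lambda$ provides a cone $\Gamma_\Lambda$ and an operator $V_\Lambda$. In the second case, put $\Gamma_\Lambda=\emptyset$ and $V_\Lambda=0$. The sets $Z_\Lambda(s)$ decrease to $\Sigma_\Lambda$ as $s\uparrow c_r$. By compactness there is $s_r\in(1,c_r)$ with $Z_\Lambda(s_r)\subset\Gamma_\Lambda$ for all $\Lambda$ of dimension $r$. If $r\ge1$, we now choose $c_{r-1}<c_r$ larger than all of $s_r,\dots,s_{d-1}$. At the end, $c_0>s_r$ for every $r$.

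Let $x\in[0,\infty)^d$ be a unit vector with $\sigma_\Lambda(x)=\sigma(x)$. Comparing $\Lambda$ with $\{0\}$ and with the spaces $\Lambda+\R\kappa$ shows that $x\in Z_\Lambda(c_0)\subset\Gamma_\Lambda$. (The comparison is trivial if $\Lambda+\R\kappa=\R^d$.) In particular, the maximum is only attained at subspaces with $\Sigma_\Lambda\ne\emptyset$. By compactness and homogeneity there is $\varepsilon>0$ such that, for all $\Lambda$,
\[
 \sigma_\Lambda(x)\le\sigma(x)-\varepsilon|x|\qquad\text{on }[0,\infty)^d\setminus\Gamma_\Lambda .
\]

Put $V=\sum_\Lambda V_\Lambda$ and use Proposition \ref{p-loc} with $\phi'=\theta(\sigma-\varepsilon|x|)$. For large $N$ we get $V\asymp e^{\theta\sigma(\hat n)}$ and
\[
 \cL^*V\le\big(-cN^{1-2m}+CN^{2m+3}e^{-\theta\varepsilon|\hat n|}\big)\,e^{\theta\sigma(\hat n)}\le-c'N^{1-2m}V .
\]
On the finitely many remaining sectors we replace $V$ by the identity. This changes $\cL^*V$ on finitely many sectors only.
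\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We have $|\hat n|\asymp\hat N$. So the operator $V$ of Proposition \ref{p-glob} satisfies \eqref{drift}, with $\vartheta_1$ and $\vartheta_2$ proportional to $\theta$. Given $\vartheta>0$, choose $\theta$ so small that $2\vartheta_2\le\vartheta$, and apply Proposition \ref{p-erg}.
\end{proof}

\section{Waiting time for trapped particles}\label{s5}

\begin{proof}[Proof of Theorem \ref{th2}]
(a) We use \S\ref{s3} with $\Lambda=\{x_j=0\}$ and $\Sigma=\{e_j/|e_j|\}$. Then $S=\{j\}$ and $l=m$. Fix a cone $\Gamma$ around $\Sigma$ on which, for large $n$, the conclusions of Lemmas \ref{l-nf} and \ref{l-path} hold, and on which $|\kappa\cdot x|\ge c|x|$ for $\kappa\in\cK\setminus\Lambda$. Choose $\delta\le\frac12$ so small that
\[
 \{x:\ |x_j-1|\le\delta,\ |x|\le(1+4\delta)|e_j|\}\subset\Gamma .
\]
Put $R_0=N_0|e_j|$. Proposition \ref{p-glob} with this $\delta$ and \eqref{growth} give
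\begin{equation}\label{tail}
 \Tr\big[\rho(t)e^{\theta|\hat n|}\big]\le C\big(e^{\theta(1+\delta)R_0}+t\big).
\end{equation}

Let $f$ and $\zeta$ be smooth functions with values in $[0,1]$. We require that $f(1)=1$, that $f$ is supported in $[1-\delta,1+\delta]$, that $\zeta=1$ on $[0,1+3\delta]$, and that $\zeta=0$ beyond $1+4\delta$. Set
\[
 X=f(\hat n_j/N_0)\,\zeta(|\hat n|/R_0).
\]
This operator lies in $\Psi^0$, with symbol bounds independent of $N_0$. The operators obtained from it below also have uniform symbol bounds. They are supported within a bounded distance of the support of $X$, hence inside $\Gamma$ and where $|n|\asymp N_0$. Those in $\Psi^p$ therefore have norm at most $CN_0^p$.

Consider $\cM=\cM_0+\cM_1$ with $W=1$. Resonant operators commute with $f(\hat n_j/N_0)$. So $\cM_0X$ is supported in $\{|n|\ge(1+2\delta)R_0\}$ for large $N_0$, and
\[
 \cM_0X\ge-CN_0\,e^{\theta(|\hat n|-(1+2\delta)R_0)} .
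\]
Next, $\widetilde A_b\in\Psi^{1/2-m}$. By the commutator form of \eqref{diss}, the terms of $\cM_1X$ with one oscillating factor lie in $\Psi^{-m}$ and are oscillating. Those with two such factors lie in $\Psi^{-2m}$. Lemma \ref{l-corr} gives $u\in\Psi^{-m-1}$ with $\cM_0u+\cM_1X\in\Psi^{-2m}$. We also have $\cM_1u\in\Psi^{-2m}$. Thus
\[
 \|\cM(X+u)-\cM_0X\|\le CN_0^{-2m}.
\]

Let $Y=e^{-\chi}(X+u)e^\chi$. It has finite rank, and $\|Y-X\|\le\|[\chi,X]\|+\|u\|\le C/N_0$. Replacing $H'$ and $A_b$ by the exact conjugates adds an error of norm $O(N_0^{-2m})$, by Lemmas \ref{l-calc}(c) and \ref{l-nf}. Using Lemma \ref{l-calc}(c) once more,
\[
 \cL^*Y\ge-CN_0^{-2m}-CN_0\,e^{\theta(|\hat n|-(1+2\delta)R_0)} .
\]
Integrating in time and inserting \eqref{tail}, we find
\[
 \Tr[\rho(t)X]\ge1-CN_0^{-1}-CtN_0^{-2m}-CN_0\,t(1+t)\,e^{-\theta\delta R_0}.
\]
This is at least $\frac34$ if $t\le cN_0^{2m}$ and $N_0$ is large. Moreover $X\le\one_{\{\hat n_j\ge N_0/2\}}$. By Theorem \ref{th1},
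\begin{equation}\label{stat}
 \Tr\big[\rho_\infty\one_{\{\hat n_j\ge N_0/2\}}\big]\le Ce^{-\vartheta_0N_0/2},
\end{equation}
which is at most $\frac14$ for large $N_0$. This proves (a).

(b) Put $\beta=\vartheta_0/4$ and $\rho^I=(1-e^{-\beta})\sum_Ne^{-\beta N}|Ne_j\rangle\langle Ne_j|$. For large $t$ let $N_0=\lceil(t/c)^{1/(2m)}\rceil$. By (a) and positivity,
\[
 \Tr\big[\rho(t)\one_{\{\hat n_j\ge N_0/2\}}\big]\ge\tfrac34(1-e^{-\beta})e^{-\beta N_0}.
\]
The right hand side of \eqref{stat} is $Ce^{-2\beta N_0}$. Subtracting gives the claim.
\end{proof}

\section{Instability for a reservoir with net gain}\label{s6}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $\lambda_i=\gamma_i^+-\gamma_i^-$, and let $\lambda=\lambda_j>0$ be the largest of these numbers. Choose $\varphi\in C_c^\infty(\R^d)$ with
\[
 \varphi(x)=f(x_j)\,\zeta\Big(\sum_{i\ne j}x_i\Big)\qquad\text{in a neighborhood of }[0,\infty)^d .
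\]
Here $f$ and $\zeta$ take values in $[0,1]$. The function $f$ equals $1$ near $1$ and is supported in $[\frac12,2]$. The function $\zeta$ is non-increasing, equals $1$ near $0$, and vanishes beyond a small $\delta$. We arrange that $U_jx_j-U_ix_i\ge c>0$ on the support of $\varphi$, for all $i\ne j$.

Let $R_t=N_0e^{\lambda t}$ and $X_t=\varphi(\hat n/R_t)$. Then $X_t$ and $\partial_tX_t$ lie in $\Psi^0$, uniformly in $t$ and $N_0$. The commutator $[H_1,X_t]\in\Psi^0$ contains only the harmonics $\pm(e_j-e_i)$, $i\ne j$. By \eqref{Delta} there is a Hermitian $u_t\in\Psi^{-1}$ with $[H_0,u_t]=-[H_1,X_t]$. The operators $u_t$, $\partial_tu_t$ and $\cL^*u_t-i[H_0,u_t]$ lie in $\Psi^{-1}$ and are supported where $|n|\asymp R_t$. So their norms are $O(R_t^{-1})$. A Taylor expansion of the dissipative terms applied to $X_t$ now gives
\[
 (\partial_t+\cL^*)(X_t+u_t)=\sum_{i\ne j}(\lambda_i-\lambda)\,(x_i\partial_i\varphi)(\hat n/R_t)+O(R_t^{-1})\ge-C/R_t ,
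\]
because $\lambda_i\le\lambda$ and $\partial_i\varphi\le0$ for $i\ne j$. Since $1/R_t$ is integrable, every state $\rho'$ satisfies
\begin{equation}\label{escape}
 \Tr[(\mathcal T_t\rho')X_t]\ge\Tr[\rho'X_0]-C/N_0\qquad\text{for all }t\ge0 .
\end{equation}

Suppose that $\rho_\infty$ is stationary. By \eqref{dyson}, deleting the blocks between different sectors commutes with $\mathcal T_t$. So we may assume that $\rho_\infty$ commutes with $\hat N$. Then $\rho_\infty\ge c|\psi\rangle\langle\psi|$ for a unit vector $\psi$ in some $\cF_N$. Fix $N_0$ so large that $C/N_0\le\frac14$ and that $X_0$ acts as the identity on $(a_j^*)^{N_0}\psi$.

In the expansion \eqref{dyson} of $\mathcal T_s|\psi\rangle\langle\psi|$, keep only the records that consist of exactly $N_0$ gains at site $j$. After normalization, this part converges to the projection onto $(a_j^*)^{N_0}\psi$ as $s\to0$. Hence $\rho_\infty=\mathcal T_s\rho_\infty\ge\varepsilon\rho'$ for some $\varepsilon>0$ and some state $\rho'$ with $\Tr[\rho'X_0]\ge\frac34$. By \eqref{escape}, $\Tr[\rho_\infty X_t]\ge\varepsilon/2$ for all $t$. This is impossible, since $0\le X_t\le\one_{\{\hat n_j\ge R_t/2\}}$ and $R_t\to\infty$.
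\end{proof}

\appendix
\section{Appendix: Deferred proofs}

\begin{proof}[Proof of Proposition \ref{p-erg}]
\emph{Step 1: quantum trajectories.} We use the standard jump process $\psi_t$ on the disjoint union of the projective spaces of the $\cF_N$. Between jumps it follows the normalized flow of $e^{tG}$. It jumps to $L_\alpha\psi/\|L_\alpha\psi\|$ at rate $\|L_\alpha\psi\|^2$.

The total rate is at most $C(1+N)$, and each jump changes $N$ by one. So the process does not explode, for any $\gamma_b^\pm\ge0$. Its record up to time $t$ has the law $\|K_\omega\psi\|^2d\omega$. Therefore $\int K_\omega^*K_\omega\,d\omega=1$, and
\[
 \mathcal T_t|\psi\rangle\langle\psi|=\mathbb E_\psi|\psi_t\rangle\langle\psi_t|\qquad\text{for unit vectors }\psi\in\cF_N .
\]
If $X$ commutes with $\hat N$, the extended generator $\mathcal A$ of the process maps $\langle\psi,X\psi\rangle$ to $\langle\psi,\cL^*X\psi\rangle$.

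Multiply $V$ by a constant so that $v(\psi):=\langle\psi,V\psi\rangle\ge1$. By \eqref{drift} we have $1+N\le C(2m+\log v)$, and hence
\begin{equation}\label{cdrift}
 \mathcal Av\le-\Phi(v)+C\one_{\{N\le R\}},\qquad\Phi(w):=\frac{c\,w}{(2m+\log w)^{2m-1}} .
\end{equation}
The function $\Phi$ is increasing and concave on $[1,\infty)$, and $\Phi'\to0$. Stopping on leaving $\{N\le k\}$ and letting $k\to\infty$, Fatou's lemma gives \eqref{growth}.

\emph{Step 2: the vacuum is accessible.} Let $\psi\in\cF_N$ with $N\ge1$, and let $s>0$. The first jump is a loss and occurs before time $s$ with probability
\[
 \sum_b\gamma_b^-\int_0^s\|a_be^{tG}\psi\|^2\,dt .
\]
If this vanished, the span of the vectors $G^k\psi$, $k\ge0$, would be annihilated by all $a_b$. On this span $G+iH$ is a constant, so it would be invariant under $H$. This contradicts Lemma \ref{l-dark}. By compactness, the probability is bounded below uniformly in the unit vector $\psi\in\cF_N$.

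Apply this at most $k$ times with $s=1/k$. The process then rests in the vacuum $|0\rangle$ for a unit time with positive probability. So $\mathbb P_\psi(\psi_1=|0\rangle)\ge\varepsilon_k>0$ on $\{N\le k\}$. Thus these compact sets are petite, and the time-one skeleton chain is irreducible.

\emph{Step 3: convergence of the process.} We use the following result of Douc, Fort and Guillin \cite[\S3]{DFG09}. Consider a c\`adl\`ag strong Markov process on a locally compact separable metric space, with an irreducible skeleton chain. Suppose that $v\ge1$ satisfies $\mathcal Av\le-\Phi(v)+C\one_{\mathcal C}$, where $\mathcal C$ is a closed petite set on which $v$ is bounded, and $\Phi$ is positive, increasing, concave and differentiable with $\Phi'\to0$. Then there is an invariant probability $\pi$ with $\int\Phi(v)\,d\pi<\infty$, and
\[
 \|P_t(\psi,\cdot)-\pi\|_{TV}\le\frac{C\,v(\psi)}{\Phi(w(t))},\qquad\text{where }\int_1^{w(t)}\frac{dw}{\Phi(w)}=t .
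\]
For $\Phi$ as in \eqref{cdrift} we have $\Phi(w(t))\ge c\,e^{ct^{1/(2m)}}$. The state $\rho_\infty:=\int|\psi\rangle\langle\psi|\,d\pi$ is stationary. Since $\Phi(v)\ge ce^{\vartheta_1N/2}$, it has the stated exponential moment. For unit vectors $\psi\in\cF_N$,
\begin{equation}\label{diag}
 \big\|\mathcal T_t|\psi\rangle\langle\psi|-\rho_\infty\big\|_1\le Ce^{\vartheta_2N}e^{-ct^{1/(2m)}} .
\end{equation}
The same result applies to the process stopped at the hitting time $\tau$ of the vacuum, whose invariant measure is the point mass there. This gives
\[
 \mathbb P_\psi(\tau>t)\le Ce^{\vartheta_2N}e^{-ct^{1/(2m)}} .
\]

\emph{Step 4: coherences.} Let $\psi\in\cF_N$ and $\psi'\in\cF_{N'}$ be unit vectors with $N'<N$. A record that lowers $N$ to zero at some time would lower $N'$ below zero, so it has $K_\omega\psi'=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{offdiag}
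 \big\|\mathcal T_t|\psi\rangle\langle\psi'|\big\|_1\le\int\|K_\omega\psi\|\,\|K_\omega\psi'\|\,d\omega\le\mathbb P_\psi(\tau>t)^{1/2}.
\end{equation}
Now let $\psi=\sum_N\psi^{(N)}$, with $\psi^{(N)}\in\cF_N$, be any unit vector. From \eqref{diag} and \eqref{offdiag}, with a smaller $c$,
\begin{align*}
 \big\|\mathcal T_t|\psi\rangle\langle\psi|-\rho_\infty\big\|_1
 &\le C\Big(\sum_N\|\psi^{(N)}\|\,e^{\vartheta_2N/2}\Big)^2e^{-ct^{1/(2m)}}\\
 &\le C'\langle\psi,e^{2\vartheta_2\hat N}\psi\rangle\,e^{-ct^{1/(2m)}} .
\end{align*}
Convexity gives \eqref{decay} for mixed states. States with a finite exponential moment are dense, and $\mathcal T_t$ is a contraction in trace norm. Hence every solution converges to $\rho_\infty$, which is therefore the only stationary state.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-calc}]
(a) We have $\Op_\kappa(f)^*=\Op_{-\kappa}(\overline f)$ and $a_if(\hat n)=f(\hat n+e_i)a_i$. Both $(a_i^*)^ka_i^k$ and $a_i^k(a_i^*)^k$ are monic polynomials of degree $k$ in $\hat n_i$. It follows that
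\[
 \Op_\kappa(f)\Op_{\kappa'}(f')=\Op_{\kappa+\kappa'}\Big(f(x+z)\,f'(x+z')\prod_iP_i(x_i)\Big).
\]
Here $z,z'\in\Z^d$ are fixed, and $P_i$ is a monic polynomial of degree $\frac12(|\kappa_i|+|\kappa_i'|-|\kappa_i+\kappa_i'|)$. So the orders add. Up to a symbol of one order less, we may drop the shifts and replace each $P_i$ by its leading monomial. The result is symmetric in the two factors, which proves the statement on commutators.

(b) An operator in $\Psi^p$ is a finite sum of weighted shifts with weights $O((1+|n|)^p)$. Conjugation by $e^\phi$ multiplies these weights by bounded factors.

(c) By (b), the operators $e^\phi e^{t\chi}e^{-\phi}=\exp(te^\phi\chi e^{-\phi})$ are uniformly bounded for $|t|\le1$. With $\phi/2$ in place of $\phi$, this gives $\|e^{\phi/2}e^\chi\psi\|\asymp\|e^{\phi/2}\psi\|$, which is the first claim. The second follows from (b) and Taylor's formula
\[
 e^\chi Xe^{-\chi}-TX=\frac1{(2m+2)!}\int_0^1(1-t)^{2m+2}\,e^{t\chi}\big(\ad_\chi^{2m+3}X\big)e^{-t\chi}\,dt ,
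\]
since $\ad_\chi^kX\in\Psi^{p-k}$. Finally, by Leibniz' rule, $T(XY)-(TX)(TY)$ is a linear combination of the products $(\ad_\chi^kX)(\ad_\chi^{k'}Y)$ with $k+k'\ge2m+3$.
\end{proof}

\end{document}
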